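\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newenvironment{pf}{\par\noindent(Proof)\ }{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Compression over Finite Reflection Groups --- Valuated Permutohedra
and Bruhat Interval Strips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fujishige and Hirai (2020) showed that compression takes a valuated
generalized matroid to a valuated permutohedron and matches its flag-matroid
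strips with the maximal linearity domains. We extend this theorem, together
with its converse, to all finite reflection groups. For every Weyl group we
prove that all strips are Bruhat intervals exactly when the function is the
valuation of a totally nonnegative flag, and that this can be tested on
two-dimensional faces. This was known for symmetric groups. As a consequence
we answer, in all finite types, a question of Boretsky, Dykes and Kamnitzer on
subdivisions of Mirkovi\'c--Vilonen polytopes. We also bound the number of
maximal strips. For valuated generalized matroids on $n$ elements the bound is
$(n-1)!$, and it is attained.
\end{abstract}

\section{Introduction}

Fujishige and Hirai (2020) defined the compression of an
M${}^\natural$-convex function as the convolution of its sections \cite{FH}.
By their main theorem, the compression of a valuated generalized matroid is a
valuated permutohedron whose maximal linearity domains correspond to the
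flag-matroid strips. They proposed to study Bruhat interval polytopes from this
viewpoint. A converse of their theorem is due to Brandt, Eur and Zhang
\cite{BEZ} (also see \cite{JLLO,BLS}). Regular subdivisions into Bruhat
interval polytopes were characterized by Joswig, Loho, Luber and Olarte
\cite{JLLO} and Boretsky \cite{Bor} for the permutohedron, and by Boretsky, Eur
and Williams \cite{BEW} for arbitrary effective domains. All these results
concern symmetric groups. Boretsky, Dykes and Kamnitzer \cite{BDK} recently used
them to subdivide Mirkovi\'c--Vilonen (MV) polytopes of type $A$. They left the
other finite types open and named an extension of \cite{BEW} as the missing
step. See \cite{GKL} for valuated Coxeter matroids of minuscule type and
\cite{KSS} for particular Bruhat interval subdivisions.

Here we prove the theorem of Fujishige and Hirai and its converse for every
finite reflection group $W$. Our principal result, Theorem~\ref{th:main},
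extends the complete-flag case of \cite{BEW} to all Weyl groups. It
characterizes the compressions whose linearity domains are Bruhat interval
polytopes in three ways: by their edges, by two-dimensional faces, and by total
nonnegativity. It also parametrizes them. This settles Question~1.1 of
\cite{BDK} in all finite types. Two further results are, as far as we know, new
even for symmetric groups. The number of maximal strips is at most
$|W|/\det C$, where $C$ is the Cartan matrix, and this is sharp in type $A$.
The strips also describe the farthest-point Delaunay subdivision of the
associated base polytope.

Section~\ref{sec:def} fixes the notation and states the known facts we use.
Section~\ref{sec:comp} treats compression and its converse, and
Section~\ref{sec:bruhat} treats Bruhat interval strips. In
Section~\ref{sec:vgm} we return to valuated generalized matroids and collect
the results in Theorem~\ref{th:sum}. Section~\ref{sec:end} lists what remains
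open.

\section{Definitions and Preliminaries}\label{sec:def}

Let $W$ be a finite reflection group acting on a Euclidean space $V$ of
dimension $r$ with no nonzero fixed vector. For $i\in[r]=\{1,\dots,r\}$ let
$\alpha_i$, $s_i$ and $\omega_i$ be the simple roots, simple reflections and
fundamental weights, so that $\ip{\omega_i}{\alpha_j^\vee}=\delta_{ij}$. Put
$\rho=\sum_i\omega_i$. We write $s_\beta$ for the reflection in a root $\beta$,
$\ell$ for the length, $e$ for the identity and $w_0$ for the longest element.
For a Weyl group we fix a crystallographic root system.

\subsection{Flags and sub-permutohedra}

Put $\Gamma_i=W\omega_i$ and $\Gamma=\bigcup_i\Gamma_i$. A {\it flag} is a
tuple $(w\omega_1,\dots,w\omega_r)$ with $w\in W$. For $W=S_n$ the set
$\Gamma_i$ is identified with the family of $i$-subsets of $[n]$, and flags are
maximal chains of subsets.

For $M\subseteq W$ put $P(M)=\Conv(M\rho)$. Since $W\rho$ lies on a sphere,
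each $w\rho$ with $w\in M$ is a vertex of $P(M)$, and we identify it with $w$.
We call $P(M)$ a {\it sub-permutohedron} if its edges are parallel to roots.
These are the Coxeter matroid polytopes of complete flags \cite{BGW}. We use
two elementary facts.
\begin{itemize}
\item[(P1)] If $w'\rho-w\rho$ is a nonzero multiple of a root $\beta$, then
$w'=s_\beta w$.
\item[(P2)] The vector $s_\beta w\omega_i-w\omega_i$ is a nonnegative multiple
of $s_\beta w\rho-w\rho$.
\end{itemize}

Let $h:W\to\R\cup\{+\infty\}$ have a nonempty effective domain $\dom(h)$. For
$y\in V$ define
\begin{equation}
 S_h(y)=\mathrm{Arg}\min\{h(w)-\ip{y}{w\rho}\mid w\in W\}.
\end{equation}
The polytopes $P(S_h(y))$ are the {\it linearity domains} of $h$. They form a
regular subdivision of $P(\dom(h))$, and those of dimension one are the
{\it edges of} $h$. We call $h$ a {\it valuated sub-permutohedron} if its edges
are parallel to roots, and a {\it valuated permutohedron} if in addition
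$\dom(h)=W$. As in \cite{JLLO}, we record only the values at the vertices.

\subsection{Bruhat intervals}

Let $\le$ be the Bruhat order and $\lessdot$ its covering relation. If
$w\lessdot w'$, then $w'=s_\beta w$ for a positive root $\beta$, and
$w\rho-w'\rho$ is a positive multiple of $\beta$. We call the segment between
$w\rho$ and $w'\rho$ a {\it covering segment} with {\it label} $\beta$. We call
$P([u,v])$ a {\it Bruhat interval polytope}. The following are known.
\begin{itemize}
\item[(B1)] If $u\le v$, $s_iu>u$ and $s_iv<v$, then $u\le s_iv$ and
$s_iu\le v$ \cite{BB}.
\item[(B2)] Every face of a Bruhat interval polytope is a Bruhat interval
polytope. In particular its edges are covering segments \cite{TW,CDM}.
\item[(B3)] Let $w_0=s_{i_1}\cdots s_{i_N}$ be a reduced word. Order the
positive roots as $\beta_1,\dots,\beta_N$, where
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Then every Bruhat interval has
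exactly one maximal chain with increasing labels \cite{Dyer}.
\end{itemize}

\subsection{Totally nonnegative flags}\label{sec:tnn}

In this subsection $W$ is a Weyl group. Let $G$ be the corresponding split
simply connected group, with maximal torus $T$, opposite Borel subgroups
$B,B^-$, and simple root subgroups $X_i(t)\in B$ and $Y_i(t)\in B^-$. Let $v_i$
be a highest weight vector of the fundamental representation $V_i$. For
$\gamma\in\Gamma_i$ let $\Delta_\gamma(g)$ be the coordinate of $gv_i$ in the
one-dimensional weight space of weight $\gamma$. Put
$\Delta_w=\prod_i\Delta_{w\omega_i}$.

Lusztig's totally nonnegative part $\cB_{\ge0}$ of $G/B$ is a closed
semialgebraic set, stable under the positive part of $T$ \cite{Lus}. It is the
disjoint union of the cells
$\cR_{u,v}=\cB_{\ge0}\cap B^-uB/B\cap BvB/B$ for $u\le v$ \cite{Rie}. We need
the following.
\begin{itemize}
\item[(T1)] If $gB\in\cR_{u,v}$, then $\Delta_w(g)\ne0$ if and only if
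$w\in[u,v]$ \cite[Section~7]{TW}.
\item[(T2)] If $u\le v$, $s_iu>u$ and $s_iv<v$, then
\[
 \cR_{u,v}=Y_i(\R_{>0})\,\cR_{u,s_iv}=X_i(\R_{>0})\,\cR_{s_iu,v}.
\]
\end{itemize}
The first equality in (T2) is the parametrization of Marsh and Rietsch
\cite[Theorem~11.3]{MR} for a reduced word of $v$ that begins with $s_i$. The
second follows from the first by the automorphism of $G$ that exchanges each
$X_j(t)$ with $Y_j(t)$. This automorphism preserves $\cB_{\ge0}$
\cite[Theorem~8.7]{Lus} and maps $\cR_{u,v}$ onto $\cR_{vw_0,uw_0}$.

Let $K$ be the real closed field of Hahn series with real coefficients and real
exponents, and let $\val:K\to\R\cup\{+\infty\}$ be its valuation. By Tarski's
transfer principle, (T1) and (T2) also hold over $K$. For $g\in G(K)$ with
$gB\in\cB_{\ge0}(K)$ define
\begin{equation}
 f_g(\gamma)=\val\,\Delta_\gamma(g)\qquad(\gamma\in\Gamma).
\end{equation}
We call such a function $f_g$ {\it totally nonnegative}. Multiplying $g$ on the
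right by an element of $T(K)$ adds an arbitrary constant to $f_g$ on each
$\Gamma_i$.

\section{Compression of Valuated Flag Matroids}\label{sec:comp}

Consider $f:\Gamma\to\R\cup\{+\infty\}$ such that no {\it section}
$f|_{\Gamma_i}$ is identically $+\infty$. Its {\it compression} is the
convolution of the sections,
\begin{equation}
 \hat f(x)=\min\Bigl\{\sum_i f(\gamma_i)\ \Big|\
      x=\sum_i\gamma_i,\ \gamma_i\in\Gamma_i\Bigr\}.
\end{equation}
The only such decomposition of $w\rho$ is $\sum_iw\omega_i$, since $w\omega_i$
is the unique maximizer of $\ip{w\rho}{\cdot}$ on $\Gamma_i$. We put
\begin{equation}
 h_f(w)=\hat f(w\rho)=\sum_if(w\omega_i).
\end{equation}
For $y\in V$ let $\varphi_i(y)$ be the minimum of $f(\gamma)-\ip{y}{\gamma}$
over $\gamma\in\Gamma_i$, and let $D_i(y)$ be the set of minimizers. The tuple
$(D_i(y))_i$ is the {\it strip} of $f$ at $y$. The corresponding linearity
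domain of $\hat f$ is $\sum_i\Conv(D_i(y))$. The strip is {\it maximal} if this
domain has dimension $r$. We call $f$ a {\it valuated flag matroid} if every
strip contains a flag. For $W=S_n$ this is the notion of \cite{BEZ}.

\begin{theorem}\label{th:comp}
Let $f$ be a valuated flag matroid and put $S(y)=S_{h_f}(y)$. For every
$y\in V$ we have
\[
 S(y)=\{w\mid \forall i:\ w\omega_i\in D_i(y)\},\quad
 D_i(y)=S(y)\omega_i,\quad \sum_i\Conv(D_i(y))=P(S(y)).
\]
Moreover, $h_f$ is a valuated sub-permutohedron.
\end{theorem}
\begin{pf}
We have $h_f(w)-\ip{y}{w\rho}\ge\sum_i\varphi_i(y)$, with equality exactly when
the flag of $w$ lies in the strip. This gives the first formula.

Let $y'$ be generic and close to $y$. Then $D_i(y')$ is the vertex of
$\Conv(D_i(y))$ that maximizes $\ip{y'-y}{\cdot}$, and these vertices form a
flag. Every vertex of the Minkowski sum arises in this way. So does every
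element of $D_i(y)$, because $\Gamma_i$ lies on a sphere. This proves the other
two formulas.

If $P(S(y))$ is an edge with ends $w,w'$, then all the vectors
$w'\omega_i-w\omega_i$ lie on one line through the origin. Hence
$w'w^{-1}-1$ has rank one, so $w'w^{-1}$ is a reflection of $W$.
\end{pf}

\begin{theorem}\label{th:conv}
Every valuated sub-permutohedron $h$ equals $h_f$ for a valuated flag matroid
$f$. The sections of $f$ are unique up to additive constants with sum zero.
\end{theorem}
\begin{pf}
Put $\varphi(y)=\min_w\{h(w)-\ip{y}{w\rho}\}$. The full-dimensional polyhedra
$R_w=\{y\mid w\in S_h(y)\}$ for $w\in\dom(h)$ subdivide $V$. Two of them with a
common facet correspond to an edge of $h$. By (P1) they are $R_w$ and
$R_{s_\beta w}$, and the facet is orthogonal to $\beta$.

Consider the vector field equal to $-w\omega_i$ on $R_w$. Its jump across each
facet is normal to that facet, so its curl vanishes in the sense of
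distributions. It is therefore the gradient of a continuous piecewise affine
function $\psi_i$. By (P2) each jump is a nonnegative multiple of the jump of
$\nabla\varphi$. Since $\varphi$ is concave, $\psi_i$ is concave on generic
lines and hence on $V$. We normalize the $\psi_i$ so that
$\sum_i\psi_i=\varphi$.

On $R_w$ we have $\psi_i(y)=c_i(w)-\ip{y}{w\omega_i}$ for a constant $c_i(w)$.
By concavity $\psi_i$ is the minimum of these affine functions, and $c_i(w)$
depends only on $w\omega_i$. Put $f(w\omega_i)=c_i(w)$ for $w\in\dom(h)$, and
$f=+\infty$ elsewhere. Then $\varphi_i=\psi_i$, and the strip at any
$y\in R_w$ contains the flag of $w$. So $f$ is a valuated flag matroid, and
$\min_w\{h_f(w)-\ip{y}{w\rho}\}=\varphi(y)$. A function on a finite subset of a
sphere is determined by its Legendre--Fenchel transform. Hence $h_f=h$.

For any valuated flag matroid $f$ with $h_f=h$, Theorem~\ref{th:comp} gives
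$\nabla\varphi_i=-w\omega_i$ on $R_w$. This determines $\varphi_i$, and hence
the $i$th section, up to a constant.
\end{pf}

\noindent{\bf Remark 1}: Any real-valued $f$ is determined by $h_f$ up to a
constant on each $\Gamma_i$. This follows from
$h_f(ws_i)-h_f(w)=f(ws_i\omega_i)-f(w\omega_i)$.
\hspace*{\fill}$\Box$

\section{Strip Decomposition into Bruhat Intervals}\label{sec:bruhat}

We now determine when all the sets $S(y)$ are Bruhat intervals. In the first
two subsections $W$ is still an arbitrary finite reflection group.

\subsection{Polytopes whose edges are covering segments}

Reflection orders were applied to Bruhat interval polytopes in \cite{CDM}. We
use them to prove a converse of the last assertion of (B2).

\begin{lemma}\label{lem:cover}
Let $\emptyset\ne M\subseteq W$. If all edges of $P(M)$ are covering segments,
then $M$ is a Bruhat interval.
\end{lemma}
\begin{pf}
The edges are parallel to roots, so for each $w\in W$ a unique $z(w)\in M$
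maximizes $\ip{w\rho}{\cdot}$ on $P(M)$. Every element of $M$ arises in this
way. Put $u=z(e)$ and $v=z(w_0)$.

Take a reduced word of $w_0$, with prefixes $x_0,\dots,x_N$ and roots $\beta_k$
as in (B3). The segment from $x_{k-1}\rho$ to $x_k\rho$ has direction
$-\beta_k$ and crosses no mirror other than that of $\beta_k$. So either
$z(x_k)=z(x_{k-1})$, or these two vertices span an edge of direction
$-\beta_k$. In the second case $z(x_{k-1})\lessdot z(x_k)$ with label
$\beta_k$. The distinct $z(x_k)$ thus form the maximal chain of $[u,v]$ with
increasing labels.

By (B2) the same argument applies to $[u,v]$ in place of $M$ and gives a map
$z'$. By (B3) the two chains coincide, and their labels show that
$z(x_k)=z'(x_k)$ for all $k$. Every $w\in W$ is a prefix of some reduced word
of $w_0$. Hence $z=z'$ and $M=[u,v]$.
\end{pf}

\subsection{Propagation across two-dimensional faces}

An {\it ascending path} of $P([u,v])$ is a maximal chain of $[u,v]$ whose
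consecutive elements span edges. By (B2) these are the edge paths from $u$ to
$v$ along which $\ip{\rho}{\cdot}$ decreases. In particular, the boundary of a
two-dimensional Bruhat interval polytope consists of two ascending paths of
the same length.

\begin{lemma}\label{lem:polygon}
Let $P([a,b])$ be a polygon with ascending paths $p_0,\dots,p_m$ and
$q_0,\dots,q_m$. Let $h,h':[a,b]\to\R$ have only covering segments as edges. If
$h(p_k)=h'(p_k)$ for all $k$, then $h=h'$.
\end{lemma}
\begin{pf}
A diagonal that is an edge of $h$ must be $p_kq_{k+1}$ or $q_kp_{k+1}$ with
$1\le k\le m-2$, and at most one of the two occurs for each $k$. So for
$1\le k\le m-1$ the chord $p_kq_k$ lies in a unique two-dimensional linearity
domain. Let $A_k$ be the affine function that agrees with $h$ at the vertices
of this domain. Define $A'_k$ likewise for $h'$, and put $\delta_k=A_k-A'_k$.
The first domain contains $p_0$ and the last contains $p_m$. Hence
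\[
 \delta_k(p_k)=0\quad(1\le k\le m-1),\qquad \delta_1(p_0)=\delta_{m-1}(p_m)=0.
\]
It suffices to show that all $\delta_k$ vanish.

Let $L_k$ and $L'_k$ be affine functions that are positive at $b$ and vanish on
$p_kq_{k+1}$ and on $q_kp_{k+1}$, respectively. By convexity, each of
$A_{k+1}-A_k$ and $A'_{k+1}-A'_k$ is a nonnegative multiple of $L_k$ or of
$L'_k$. Both $L_k$ and $-L'_k$ have the sign pattern
\begin{equation}\label{eq:sign}
 \ge0\ \mbox{ at }p_k,p_{k+1},\qquad \le0\ \mbox{ at }q_k,q_{k+1}.
\end{equation}
Therefore $\delta_{k+1}-\delta_k$ or its negative has the pattern
(\ref{eq:sign}).

Suppose that $k$ is the least index with $\delta_k\ne0$. After exchanging $h$
and $h'$ if necessary, we have
\begin{equation}\label{eq:inv}
 \delta_k(p_{k-1})\le0<\delta_k(q_k).
\end{equation}
This is clear for $k=1$. For $k>1$, the sign pattern of
$\delta_k=\delta_k-\delta_{k-1}$ lets us assume that $\delta_k(p_{k-1})\le0$
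and $\delta_k(q_{k-1}),\delta_k(q_k)\ge0$. If $\delta_k(q_k)=0$, then
$\delta_k$ vanishes on the chord $p_kq_k$ and has the same strict sign at
$p_{k-1}$ and $q_{k-1}$. This is impossible, so (\ref{eq:inv}) holds.

Since the polygon is convex, $p_{k+1}-p_k$ and $q_{k+1}-p_k$ are positive
combinations of $q_k-p_k$ and $p_k-p_{k-1}$. So (\ref{eq:inv}) implies
$\delta_k(p_{k+1})>0$ and $\delta_k(q_{k+1})>0$. If $k<m-1$, then
$\delta_{k+1}-\delta_k$ is negative at $p_{k+1}$. By the sign pattern it is
nonpositive at $p_k$ and nonnegative at $q_{k+1}$, which gives (\ref{eq:inv})
for $k+1$. Repeating this we reach $\delta_{m-1}(p_m)>0$, a contradiction.
\end{pf}

Let $\cH_{u,v}$ be the set of functions $h:[u,v]\to\R$ whose restriction to
each two-dimensional face of $P([u,v])$ has only covering segments as edges.
The next lemma is modelled on the way braid moves determine an MV polytope from
a single path \cite{BZ,Kam}.

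\begin{lemma}\label{lem:path}
For every ascending path $\pi$ of $P([u,v])$ the restriction map
$\cH_{u,v}\to\R^\pi$ is injective. If it is surjective for one ascending path,
then it is a homeomorphism for all of them.
\end{lemma}
\begin{pf}
Any two monotone edge paths from the source to the sink of a polytope are
joined by a sequence of moves, each of which replaces one side of a
two-dimensional face by the other side \cite{AER}. Every vertex lies on such a
path. So injectivity follows from Lemma~\ref{lem:polygon}.

That a given segment is an edge of $h$ is an open condition on $h$. Hence
$\cH_{u,v}$ is a closed cone, and it contains $0$ by (B2). A linear map that is
injective on such a cone is proper on it. So each restriction map is a
homeomorphism onto a closed subset of $\R^d$, where $d=\ell(v)-\ell(u)+1$. If
one of them is surjective, then $\cH_{u,v}$ is homeomorphic to $\R^d$. By
invariance of domain the image of every other one is then also open, and so
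equals $\R^d$.
\end{pf}

\begin{lemma}\label{lem:special}
Let $u\le v$ and $s=s_i$, with $su>u$ and $sv<v$. Then $P([u,v])$ has ascending
paths $\pi^-\cup\{v\}$ and $\{u\}\cup\pi^+$ with the following properties.
\begin{enumerate}
\item $\pi^-$ is an ascending path of $P([u,sv])$, and $sw>w$ for all
$w\in\pi^-$.
\item $\pi^+$ is an ascending path of $P([su,v])$, and $sw<w$ for all
$w\in\pi^+$.
\end{enumerate}
\end{lemma}
\begin{pf}
Put $\xi=\rho-\omega_i$. Along a covering $w\lessdot w'$ the functional
$\ip{\xi}{\cdot}$ decreases strictly, unless $w'=sw$, in which case it is
constant. By (B1) we have $sv\in[u,v]$. So the functional is minimized on
$P([u,v])$ exactly along the edge joining $sv$ and $v$.

Start at $u$ and follow edges that strictly decrease the functional until this
edge is reached. Each step is a covering $w\lessdot w'$ with $w'\ne sw$. If
$sw>w$, then $sw'>w'$, since otherwise (B1) gives $sw\le w'$ and so $w'=sw$.
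Thus the path $\pi^-$ stays among the $w$ with $sw>w$ and ends at $sv$. Its
edges are also edges of the smaller polytope $P([u,sv])$.

The second path is obtained by the order-reversing map $w\mapsto ww_0$, which
sends $w\rho$ to $-w\rho$.
\end{pf}

\subsection{Realization by totally nonnegative flags}

Let $W$ be a Weyl group. The next lemma adapts the usual reduction argument
from type $A$ (cf.\ \cite{JLLO,BEW}).

\begin{lemma}\label{lem:red}
A totally nonnegative function $f_g$ is a valuated flag matroid, and all its
sets $S(y)$ are Bruhat intervals.
\end{lemma}
\begin{pf}
Given $y$, choose a positive $\tau\in T(K)$ with
$\val\,\chi(\tau)=-\ip{y}{\chi}$ for all weights $\chi$. Then
$\tau gB\in\cB_{\ge0}(K)$ and
$\val\,\Delta_\gamma(\tau g)=f_g(\gamma)-\ip{y}{\gamma}$.

Embed $G/B$ in $\prod_i\mathbb{P}(V_i)$ and use real weight bases. Scale each
$\tau gv_i$ so that the least valuation of its coordinates is zero, and take
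constant terms. The resulting real point lies in $\cB_{\ge0}$, because this set
is closed and semialgebraic. So it lies in some cell $\cR_{a,b}$.

By (T1), $w\in[a,b]$ holds exactly when, for every $i$, the coordinate
$\Delta_{w\omega_i}(\tau g)$ has the least valuation among all coordinates of
$\tau gv_i$. Since $[a,b]$ is nonempty, this least valuation is $\varphi_i(y)$.
Hence the flags in the strip at $y$ are exactly those of the elements of
$[a,b]$.
\end{pf}

Removing one root subgroup at a time is also the basis of the treatment of
Grassmannians in \cite{ALS}. In the following proof we track its effect along
a single path.

\begin{theorem}\label{th:main}
Let $W$ be a Weyl group and let $h:W\to\R\cup\{+\infty\}$ have a nonempty
effective domain. The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] Every linearity domain of $h$ is a Bruhat interval polytope.
\item[{\rm(b)}] Every edge of $h$ is a covering segment.
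\item[{\rm(c)}] $\dom(h)$ is a Bruhat interval $[u,v]$, and
$h|_{[u,v]}\in\cH_{u,v}$.
\item[{\rm(d)}] $h=h_f$ for a totally nonnegative $f$.
\end{itemize}
Moreover, every real function on an ascending path of $P([u,v])$ extends to
exactly one such $h$ with $\dom(h)=[u,v]$. The equivalence of {\rm(a)} and
{\rm(b)} holds for every finite reflection group.
\end{theorem}
\begin{pf}
An interval with two elements is a covering, so (a) implies (b).
Lemma~\ref{lem:cover}, applied to each linearity domain, gives the converse.
The edges of $P(\dom(h))$ are edges of $h$, so the same lemma shows that (b)
implies (c). Lemma~\ref{lem:red} shows that (d) implies (a).

Let $\cT_{u,v}$ be the set of functions $w\mapsto\val\,\Delta_w(g)$ on $[u,v]$
with $gB\in\cR_{u,v}(K)$. By (T1) and the implications just proved,
$\cT_{u,v}\subseteq\cH_{u,v}$. Call $(u,v)$ {\it free} if
$\cT_{u,v}\to\R^\pi$ is surjective for some ascending path $\pi$. For a free
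pair, Lemma~\ref{lem:path} shows that $\cT_{u,v}=\cH_{u,v}$ and that
restriction to every ascending path is bijective. It therefore remains to prove
that all pairs $u\le v$ are free.

Let $u,v,s=s_i$ and $\pi^\pm$ be as in Lemma~\ref{lem:special}. Note that
$\Delta_w(g)$ is the coordinate of weight $w\rho$ of the vector
$g(v_1\otimes\cdots\otimes v_r)$, and that all weights of $\bigotimes_jV_j$
have norm at most $|\rho|$. If $sw>w$, then $\ip{w\rho}{\alpha_i}>0$, so
$w\rho+k\alpha_i$ is not a weight for any $k>0$. This and the symmetric
argument give
\begin{equation}\label{eq:fix}
 \Delta_w(Y_i(t)g)=\Delta_w(g)\ \mbox{ if }sw>w,\qquad
 \Delta_w(X_i(t)g)=\Delta_w(g)\ \mbox{ if }sw<w.
\end{equation}

{\it Step 1: if $(u,sv)$ is free, then so is $(u,v)$.}
Prescribe values on $\pi^-\cup\{v\}$. Choose $g$ with $gB\in\cR_{u,sv}(K)$ that
realizes them on $\pi^-$. For positive $t\in K$ we have
$Y_i(t)gB\in\cR_{u,v}(K)$ by (T2), and by (\ref{eq:fix}) the values on $\pi^-$
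are unchanged.

Since $g\in BsvB$, every weight that occurs in $g(v_1\otimes\cdots\otimes v_r)$
is $sv\rho$ plus a sum of positive roots. Among the weights $v\rho+k\alpha_i$
only $sv\rho$ therefore occurs. Hence
\[
 \Delta_v(Y_i(t)g)=c\,t^m\Delta_{sv}(g),\qquad m=\ip{sv\rho}{\alpha_i^\vee}>0,
\]
for a nonzero real constant $c$. A suitable choice of $\val\,t$ gives the
prescribed value at $v$.

{\it Step 2: if $(u,v)$ is free, then so is $(su,v)$.}
Prescribe values on $\pi^+$ and any value at $u$. Realize them by some $g$ with
$gB\in\cR_{u,v}(K)$. By (T2) we can write $g=X_i(t)g'$ with
$g'B\in\cR_{su,v}(K)$. By (\ref{eq:fix}), $g'$ realizes the same values on
$\pi^+$.

We finish by induction on $\ell(v)$. The pair $(e,e)$ is free, since any
constant can be added to $f_g$. Given $u\le v$ with $v\ne e$, choose a simple
reflection $s$ with $sv<v$, and let $u'$ be the smaller of $u$ and $su$. By
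(B1) and induction, $(u',sv)$ is free. Step~1 shows that $(u',v)$ is free, and
Step~2 shows that $(su',v)$ is free. One of these two pairs is $(u,v)$.
\end{pf}

\noindent{\bf Remark 2}: For $W=S_n$, a real function is a valuated
permutohedron as soon as its edges on the two-dimensional faces are parallel to
roots \cite{JLLO}. This fails in types $B_3$ and $D_4$. Thus condition (c) is
sufficient because of positivity, and not because of a general local principle.

In both examples we take $h=h_f$, which is affine on square faces. On a hexagon
whose varying weights are $a,b,c$ and $a+b,a+c,b+c$, the edges of $h_f$ are
parallel to roots if the minimum of
\[
 f(a)+f(b+c),\quad f(b)+f(a+c),\quad f(c)+f(a+b)
\]
is attained at least twice \cite{JLLO}. Below, $e_1,e_2,\dots$ are the unit
vectors.

In type $B_3$ put $f(e_1)=-1$ and $f(\pm e_2\pm e_3)=1$, and put $f=0$
elsewhere. On each hexagon the three sums are $0,0,0$ or $1,0,0$. On each
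octagon the two varying sections are invariant under sign changes, so their
minimizers for generic $y$ have the signs of $y$ and form a flag. But for small
generic $y$ with $y_1<0$ we have $D_1(y)=\{e_1\}$, while $D_2(y)$ consists of
one vector $-e_1\pm e_j$.

In type $D_4$ put $\theta=e_1+e_2$. Let $f(\theta)=-1$, let $f(\gamma)=1$ for
$\gamma\perp\theta$, and let $f=0$ elsewhere. By triality it suffices to check
the hexagons on which $a,b,c$ are signed unit vectors. There the sums are
$1,1,1$, or they are $0,0$ and a nonnegative number. But for small generic $y$
with $y_1,y_2<0$ we have $D_2(y)=\{\theta\}$, while $D_1(y)$ is $\{-e_1\}$ or
$\{-e_2\}$.

In both cases $f$ is not a valuated flag matroid. By Theorem~\ref{th:conv} and
Remark~1, $h_f$ is not a valuated permutohedron.
\hspace*{\fill}$\Box$

\section{Valuated Generalized Matroids}\label{sec:vgm}

A {\it valuated generalized matroid} for $W$ is a real-valued valuated flag
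matroid $f$ that satisfies
\begin{equation}\label{eq:edge}
 f(w\omega_i)+f(ws_i\omega_i)
 +\sum_{j\ne i}\ip{\alpha_i}{\alpha_j^\vee}f(w\omega_j)\le0
 \qquad(w\in W,\ i\in[r]).
\end{equation}
For $W=S_n$ put $f(\emptyset)=f([n])=0$. Then (\ref{eq:edge}) is local
supermodularity, and the flag condition amounts to the three-term condition in
Remark~2 \cite{BEZ,JLLO}. Together they characterize M${}^\natural$-convexity
on $2^{[n]}$ \cite{Mur}. So we recover the functions of \cite{FH}, with real
values and up to an affine term.

Adding the constant $\ip{\nu}{\omega_j}$ to the $j$th section, for all $j$,
leaves the strips unchanged and adds $\ip{\nu}{\alpha_i}$ to the left side of
(\ref{eq:edge}). Hence every real-valued valuated flag matroid becomes a
valuated generalized matroid after suitable constants are added to its
sections.

\subsection{The number of maximal strips}

Speyer \cite{Spe} bounded the number of maximal cells of a matroid subdivision
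by an additive invariant that is positive on each of them. For strips a mixed
volume plays this role.

\begin{theorem}\label{th:count}
Let $W$ be a Weyl group with Cartan matrix $C$. Every valuated flag matroid has
at most $|W|/\det C$ maximal strips. For $W=S_n$ the bound is $(n-1)!$, and it
is attained by the M${}^\natural$-convex function
$f(X)=\sum_{m=1}^n|X\cap[m]|^2$.
\end{theorem}
\begin{pf}
Let $\MV(P_1,\dots,P_r)$ be the coefficient of $t_1\cdots t_r$ in the volume of
$\sum_it_iP_i$, normalized so that the root lattice has covolume one. It is
monotone, and it is an integer for translates of lattice polytopes. It is
positive if $\dim\sum_{j\in J}P_j\ge|J|$ for all $J\subseteq[r]$ \cite{Sch}.

Consider a maximal strip and put $P_i=\Conv(D_i(y))$. Each $P_i$ is a translate
of a polytope with vertices in the root lattice. Fix $w\in S(y)$ and
$J\subseteq[r]$, and let $U$ be the linear space parallel to
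$\sum_{j\in J}P_j$. Let $\beta$ be a root along an edge of $P(S(y))$ at $w$.
Then $s_\beta w\omega_j-w\omega_j\in U$ for all $j\in J$. So either
$\beta\in U$, or $\beta$ is orthogonal to all $w\omega_j$ with $j\in J$. These
roots span $V$, and hence $\dim U\ge|J|$. Thus $\MV(P_1,\dots,P_r)\ge1$.

For positive $t_1,\dots,t_r$, the polytopes $\sum_it_i\Conv(D_i(y))$ of the
maximal strips have disjoint interiors. If there is any maximal strip, they
cover $\sum_it_i\Conv(\Gamma_i\cap\dom(f))$. Comparing coefficients and using
monotonicity, we see that the number of maximal strips is at most
\[
 m(W)=\MV(\Conv(\Gamma_1),\dots,\Conv(\Gamma_r)).
\]

This is a mixed Eulerian number \cite{Pos}, and we recall its computation.
Expand $m(W)$ over the facets of $P(W)$, using the support function of
$\Conv(\Gamma_r)$. On a facet with normal in $\Gamma_j$, where $j\ne r$, the
face of $\Conv(\Gamma_j)$ is a point, so that facet contributes nothing. Let
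$W'$ and $C'$ be obtained by deleting the node $r$. There are $|W|/|W'|$
remaining facets. Each has lattice height $(C^{-1})_{rr}=\det C'/\det C$ and
mixed volume $m(W')$. By induction $m(W)=|W|/\det C$.

The stated function $f$ is laminar convex and hence M${}^\natural$-convex
\cite{Mur}. Take $y\in\R^n$ and include the sections of sizes $0$ and $n$. Let
primes refer to the same function on $[n-1]$, and let $y'$ be the restriction
of $y$ to $[n-1]$. Since $f(X)=f'(X\setminus\{n\})+|X|^2$, we have
\[
 \varphi_d(y)=d^2+\min\{\varphi'_d(y'),\ \varphi'_{d-1}(y')-y_n\}.
\]
By induction on $n$, the sequence $\varphi_d(y)$ is strictly convex in $d$.

Let $y'$ give a maximal strip of $f'$, choose $d\in[n-1]$, and put
$y_n=\varphi'_{d-1}(y')-\varphi'_d(y')$. Write $D'+n$ for the family obtained
by adding $n$ to each member of $D'$. Strict convexity gives
\[
 D_j=D'_j\ \ (j<d),\qquad D_d=D'_d\cup(D'_{d-1}+n),\qquad
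 D_j=D'_{j-1}+n\ \ (j>d).
\]
This strip is maximal, and it determines both $d$ and the strip of $f'$. So $f$
has at least $n-1$ times as many maximal strips as $f'$, and hence at least
$(n-1)!$.
\end{pf}

A subdivision of the permutohedron into $(n-1)!$ Bruhat interval polytopes was
already known \cite{HHMP}. Theorem~\ref{th:count} shows that no valuated
permutohedron has more maximal linearity domains.

\subsection{Strips and Mirkovi\'c--Vilonen polytopes}

For a real-valued $f$ that satisfies (\ref{eq:edge}), define the base polytope
\[
 Q(f)=\{x\in V\mid\forall\gamma\in\Gamma:\ \ip{x}{\gamma}\ge f(\gamma)\}.
\]
Its vertices are the points $\mu_w$ $(w\in W)$ given by
$\ip{\mu_w}{w\omega_i}=f(w\omega_i)$ for all $i$ \cite{Kam,ACEP}. For $y\in V$
take the convex hull of the vertices farthest from $y$. These polytopes form
the {\it farthest-point Delaunay subdivision} of $Q(f)$, which is the regular
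subdivision with heights $-|x|^2$. Define $\lambda(y)\in V$ by
$\ip{\lambda(y)}{\omega_i}=\varphi_i(y)$ for all $i$.

\begin{theorem}\label{th:del}
Let $f$ be a valuated generalized matroid. The vertices of $Q(f)$ farthest from
$y$ are the points $\mu_w=y+w\lambda(y)$ with $w\in S(y)$.
\end{theorem}
\begin{pf}
Put $\lambda=\lambda(y)$. For $w\in S(y)$ we have
$\ip{\mu_w-y}{w\omega_i}=\varphi_i(y)$ for all $i$, so $\mu_w=y+w\lambda$.

Let $x\in Q(f)$. Choose $w\in W$ so that $\eta=w^{-1}(x-y)$ satisfies
$\ip{\eta}{\alpha_i}\le0$ for all $i$. Then
$\ip{\eta}{\omega_i}\ge f(w\omega_i)-\ip{y}{w\omega_i}\ge\ip{\lambda}{\omega_i}$,
so $\eta-\lambda$ is a nonnegative combination of simple roots. Hence
\[
 |\lambda|^2-|x-y|^2=|\eta-\lambda|^2-2\ip{\eta-\lambda}{\eta}\ge0,
\]
and the stated vertices are farthest from $y$.

Conversely, a vertex $x$ farthest from $y$ is the only vertex farthest from
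$y'=y+\epsilon(y-x)$, where $\epsilon>0$. For small $\epsilon$ we have
$S(y')\subseteq S(y)$, and $x=\mu_w$ for any $w\in S(y')$.
\end{pf}

For a Weyl group, the real-valued totally nonnegative functions are exactly the
solutions of the tropical Pl\"ucker relations of Berenstein and Zelevinsky
\cite{BZ}. The MV polytopes are the polytopes $Q(f)$ for the integer solutions
that satisfy (\ref{eq:edge}) \cite{Kam}. Following \cite{BDK}, an interval
$[a,b]$ is {\it active} if there are $\lambda,y\in V$ such that
$\mu_w=y+w\lambda$ for $w\in[a,b]$ and $\ip{\mu_w-y-w\lambda}{w\rho}>0$ for all
other $w$.

\begin{corollary}\label{cor:mv}
In every finite type, the farthest-point Delaunay subdivision of an MV polytope
$Q(f)$ consists of translated scaled Bruhat interval polytopes
$y+\Conv([a,b]\lambda)$ with $[a,b]$ active. The active intervals are exactly
the sets $S(y)$.
\end{corollary}
\begin{pf}
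By Lemma~\ref{lem:red} the sets $S(y)$ are intervals, and Theorem~\ref{th:del}
describes the cells. Furthermore,
\[
 \ip{\mu_w-y-w\lambda}{w\rho}=h_f(w)-\ip{y}{w\rho}-\ip{\lambda}{\rho}.
\]
Taking $\lambda=\lambda(y)$ shows that $S(y)$ is active. Conversely, the same
identity shows that an interval which is active for $(\lambda,y)$ equals
$S(y)$.
\end{pf}

Theorems~\ref{th:comp}, \ref{th:conv}, \ref{th:main} and \ref{th:count},
Remark~1, and the observation on constants at the start of this section
combine to give the following. The first sentence of part~1 for $W=S_n$ is the
main theorem of \cite{FH}.

\begin{theorem}\label{th:sum}
Let $W$ be a finite reflection group.
\begin{enumerate}
\item The compression of a valuated generalized matroid is a valuated
permutohedron, and the strips correspond bijectively to its linearity domains,
which are sub-permutohedra. Up to an additive constant, every valuated
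permutohedron arises in this way. It determines the sections up to constants.
\item If $W$ is a Weyl group, there are at most $|W|/\det C$ maximal strips,
and this bound is attained for $W=S_n$.
\item If $W$ is a Weyl group, all linearity domains are Bruhat interval
polytopes if and only if those on the two-dimensional faces are, and if and
only if the valuated generalized matroid is totally nonnegative.
\end{enumerate}
\end{theorem}

\section{Concluding Remarks}\label{sec:end}

We have extended compression to finite reflection groups, and for Weyl groups
we have identified Bruhat interval strips with total nonnegativity. Three
matters remain open. First, our proof that (c) implies (a) in
Theorem~\ref{th:main} uses the group $G$, so it does not cover $H_3$ and $H_4$.
Second, the bound of Theorem~\ref{th:count} is not sharp in every type. In type
$B_2$ it gives four strips, whereas the maximum is three. Third, we have treated
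only complete flags. Partial flags behave differently already in type $A$: they
need not extend to complete ones \cite{Eur}, and a Bruhat interval subdivision
need not come from a totally nonnegative partial flag \cite{Ola}. Our results
do not decide the conjecture of \cite{Ola} for that setting.

\end{document}
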